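\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\newcommand{\A}{{\mathcal A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\title{Primitive points in arbitrary polygons and convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A$ be a polygon or a convex body in the plane, and consider the error term in the count of primitive lattice points in the dilate $t\A$. We show that it is $\Omega_\pm(t\sqrt{\log\log t})$ for every polygon whose sides have rational slopes. The same bound holds for every nontrivial real linear combination of real dilates of the error term for Euler's $\phi(n)$. This proves two conjectures of B\'ar\'any, Martin, Naslund and Robins. More generally, the bound holds for any $\A$ unless its sides of rational slope cancel in an explicit sense. When they do cancel, the error term is $O(t)$ for almost all $t$, and for all $t$ if $\A$ is a polygon with algebraic vertices. For every $\A$, the error term is $O(t(\log t)^{2/3}(\log\log t)^{1/3})$.
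\end{abstract}

\maketitle

\section{Introduction}

A point of $\Z^2$ is \emph{primitive} if its coordinates are coprime. The set $\P$ of these points has density $6/\pi^2$, and it is an old problem to decide how accurately this density predicts the number of primitive points in a large region. We consider the dilates of a fixed set $\A\subset\R^2$, which is either a closed simple polygon or a convex body (a compact convex set with interior points), and we write
\[
E_\A(t)=\#(t\A\cap\P)-\frac6{\pi^2}t^2\Area(\A).
\]
M\"obius inversion gives the standard estimate $E_\A(t)\ll t\log t$; see \cite{KP} and \cite[Proposition 1.1]{BMNR}. Here and below, implied constants may depend on the fixed sets and coefficients under discussion.

The basic example is the triangle $\Delta$ with vertices $(0,0)$, $(1,0)$, $(1,1)$, for which
\[
E_\Delta(t)=1+\sum_{n\le t}\phi(n)-\frac3{\pi^2}t^2\qquad(t\ge1).
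\]
Walfisz \cite{Walfisz} proved that $E_\Delta(t)\ll t(\log t)^{2/3}(\log\log t)^{4/3}$, and Liu \cite{Liu} (see also \cite{Suzuki}) sharpened this to
\begin{equation}\label{eq:Liu}
E_\Delta(t)\ll t(\log t)^{2/3}(\log\log t)^{1/3}.
\end{equation}
B\'ar\'any, Martin, Naslund and Robins \cite{BMNR} showed that upper bounds for $E_\Delta$ carry over to \emph{rational polygons}, those with vertices in $\mathbb Q^2$. Our first result is that they carry over to every $\A$.

\begin{theorem}\label{thm:upper}
Let $\A$ be any polygon or convex body. For $t\ge3$,
\[
E_\A(t)\ll t\sup_{1\le x\le t^2}\frac{|E_\Delta(x)|}{x}\ll t(\log t)^{2/3}(\log\log t)^{1/3}.
\]
\end{theorem}

Our main concern is with lower bounds. After work of Pillai and Chowla \cite{PC} and of Erd\H os and Shapiro \cite{ES}, Montgomery \cite{Montgomery} proved that $E_\Delta(t)=\Omega_\pm(t\sqrt{\log\log t})$. The main theorem of \cite{BMNR} extends this to rational polygons that are star-shaped with respect to the origin. Its authors conjectured that it holds for all rational polygons \cite[Conjecture 1.7]{BMNR}. We prove this, and we do not need the vertices to be rational. (Vertical lines count as having rational slope.)

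\begin{theorem}\label{thm:polygon}
If every side of the polygon $\A$ has rational slope, then
\[
E_\A(t)=\Omega_\pm\big(t\sqrt{\log\log t}\big).
\]
\end{theorem}

The argument in \cite{BMNR} rests on an oscillation theorem for sums $\sum w_jE_\Delta(f_jt)$ with all $w_j$ and $f_j$ positive and rational. Conjecture 1.6 of that paper asks for rational $w_j$ of either sign, and its closing remark reports success for at most three terms. The conjecture is true even for real parameters.

\begin{theorem}\label{thm:independence}
If $f_1,\dots,f_J$ are distinct positive real numbers and $w_1,\dots,w_J$ are real numbers, not all zero, then
\[
w_1E_\Delta(f_1t)+\dots+w_JE_\Delta(f_Jt)=\Omega_\pm\big(t\sqrt{\log\log t}\big).
\]
\end{theorem}

Both theorems are cases of one criterion, which involves the following invariant.

\begin{definition}
A \emph{rational side} of $\A$ is a maximal segment $S$ of positive length and rational slope in the boundary of $\A$. Let $k_S\in\P$ be its primitive outer normal, let $h_S$ be the constant value of $k_S\cdot y$ for $y\in S$, and let $\ell_S=\operatorname{length}(S)/|k_S|$. The \emph{profile} of $\A$ is the function
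\[
c_\A(f)=\sum_{S:\,h_S=f}\ell_S-\sum_{S:\,h_S=-f}\ell_S\qquad(f>0).
\]
A convex body may have infinitely many rational sides, but $\sum_S\ell_S$ is at most its perimeter.
\end{definition}

Given polygons or convex bodies $\A_1,\dots,\A_J$ and real numbers $w_1,\dots,w_J$, put
\begin{equation}\label{eq:Ec}
E=\sum_{j=1}^Jw_jE_{\A_j},\qquad c=\sum_{j=1}^Jw_jc_{\A_j}.
\end{equation}
The following is our main result.

\begin{theorem}\label{thm:main}
If $c$ is not identically zero, then $E(t)=\Omega_\pm(t\sqrt{\log\log t})$. More precisely, there is a constant $C>0$ such that, whenever $V\ge1$ and $T\ge\exp\exp(CV^2)$, each of the inequalities
\[
E(t)>Vt,\qquad E(t)<-Vt
\]
holds for at least $T/\exp\exp(CV^2)$ integers $t\in[T,2T]$.
\end{theorem}

The choice $CV^2=\log\log T$ shows that the large values occur, with both signs, in every interval $[T,2T]$ with $T$ large. No Diophantine condition is imposed on the irrational slopes or on the numbers $h_S$.

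If all sides of a polygon $\A$ are rational, the divergence theorem gives
\[
\sum_ffc_\A(f)=\sum_Sh_S\ell_S=2\Area(\A)>0,
\]
so Theorem~\ref{thm:polygon} follows. So does Theorem~\ref{thm:independence}, because $E_\Delta(ft)=E_{f\Delta}(t)$ and the profile of $f\Delta$ is nonzero exactly at $f$. Also, if $\A$ is any polygon or convex body that is star-shaped with respect to the origin, then every $h_S$ is nonnegative. In that case a single rational side whose line misses the origin is enough.

The hypothesis on $c$ cannot be weakened. Say that a side of irrational slope, with unit normal $\nu$, satisfies \emph{Brjuno's condition} if
\begin{equation}\label{eq:Brjuno}
\sum_{i\ge0}2^{-i}\log\frac1{\delta_i(\nu)}<\infty,\qquad\text{where }\ \delta_i(\nu)=\min_{\substack{k\in\Z^2\\0<|k|\le2^i}}|\det(k,\nu)|.
\end{equation}
This holds for almost all slopes, and by Liouville's inequality for all irrational algebraic slopes, since in these cases $\log(1/\delta_i)\ll i+1$.

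\begin{theorem}\label{thm:converse}
Suppose that $c$ is identically zero.
\begin{enumerate}
\item[(a)] We have $E(t)\ll t$ for all positive integers $t$ outside a set of density zero.
\item[(b)] If the $\A_j$ are polygons whose sides of irrational slope satisfy Brjuno's condition, then $E(t)\ll t$ for all real $t\ge1$.
\end{enumerate}
\end{theorem}

Thus a polygon with algebraic vertices has error term either $O(t)$ or $\Omega_\pm(t\sqrt{\log\log t})$, according as its profile does or does not vanish. Rational sides can indeed cancel: the quadrilateral with vertices $(-1,1)$, $(0,1)$, $(1,1+\sqrt2)$, $(1,2+\sqrt2)$ has two of them, and its profile is zero. Some Diophantine condition is needed in part (b).

\begin{proposition}\label{prop:Baire}
Let $\eta(t)>0$ tend to zero. There are triangles $\A$ with no rational side for which $E_\A(t)=\Omega_\pm(\eta(t)\,t\sqrt{\log\log t})$.
\end{proposition}

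We do not determine the maximal order of $E_\Delta$ itself, so a gap remains between Theorems~\ref{thm:upper} and~\ref{thm:main}. They do show that if Montgomery's lower bound is the true order for $\Delta$, then it is the true order for every $\A$ with nonzero profile.

Section~\ref{sec:boundary} expresses $E_\A$ as an integral over the boundary of $\A$ and proves Theorems~\ref{thm:upper} and~\ref{thm:converse}. Section~\ref{sec:osc} proves Theorem~\ref{thm:main} and Proposition~\ref{prop:Baire}. The standard facts that we use about primes and characters can be found in \cite{MV}.

\section{Splitting the error term along the boundary}\label{sec:boundary}

As in \cite{BMNR}, we weight lattice points by solid angles, so that counts are additive under dissection. We write $\Var$ for total variation and $e(x)=e^{2\pi ix}$. The sawtooth function is
\[
\psi(x)=-\sum_{j\ge1}\frac{\sin2\pi jx}{\pi j}.
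\]
It is odd, vanishes at the integers, and equals $x-\lfloor x\rfloor-\frac12$ elsewhere.

\begin{definition}
Let $\omega_\A(v)$ be the limiting proportion of a small disc centered at $v$ that lies in $\A$. For $s,t>0$, put
\[
g_\A(s)=\frac1s\bigg(\sum_{v\in\Z^2\setminus\{0\}}\omega_{s\A}(v)-s^2\Area(\A)\bigg),\qquad
G_\A(t)=\sum_{d\ge1}\frac{\mu(d)}d\,g_\A\Big(\frac td\Big).
\]
In the setting of \eqref{eq:Ec}, put $g=\sum w_jg_{\A_j}$ and $G=\sum w_jG_{\A_j}$.
\end{definition}

\begin{lemma}\label{lem:basic}
We have $g_\A(s)\ll\min\{1,s\}$ and $\Var_{(0,s]}g_\A\ll s$. For $t,t'\ge1$ with $|t-t'|\le1$,
\[
E_\A(t)=tG_\A(t)+O(t)\qquad\text{and}\qquad E_\A(t')=E_\A(t)+O(t).
\]
\end{lemma}

\begin{proof}
After triangulating we may assume that $\A$ is convex. For $s$ below some $s_0>0$ we have $g_\A(s)=-s\Area(\A)$. For $s\ge s_0$, only $O(s)$ lattice points lie within a given fixed distance of the boundary of $s\A$. This gives $g_\A(s)\ll1$, and also the last assertion.

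By convexity, each function $s\mapsto\omega_{s\A}(v)=\omega_\A(v/s)$ has variation at most $4$. For $s\ge s_0$, all but $O(s)$ of these functions are constant on $[s,s+1]$. Hence $\Var_{[s,s+1]}g_\A\ll1$, which proves the bound for the variation. Finally, M\"obius inversion gives
\[
\sum_{v\in\P}\omega_{t\A}(v)=\sum_{d\ge1}\mu(d)\sum_{v\ne0}\omega_{(t/d)\A}(v)=\frac6{\pi^2}t^2\Area(\A)+tG_\A(t),
\]
and the left side is $\#(t\A\cap\P)+O(t)$.
\end{proof}

We evaluate $g_\A$ by approximating the normal direction by rational directions and summing over complete residue systems. This device goes back to the elementary lattice point methods of Vorono\"\i\ and I.~M.~Vinogradov; see \cite{Huxley}. Here we keep the main term of each complete sum and assume nothing about curvature.

\begin{lemma}\label{lem:block}
Let $a$ and $r\ge1$ be coprime integers, let $m$ run through $r$ consecutive integers, and let $u,u_m$ be real numbers with $|u_m-u|\le\delta$. Then
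\[
\sum_m\psi\Big(\frac{am+u_m}r\Big)\ll1+\delta.
\]
The sum is $\psi(u)+O(\delta)$ if all $u_m=u$, or if $u$ and all the $u_m$ lie strictly between the same two consecutive integers.
\end{lemma}

\begin{proof}
When all $u_m=u$, the sum equals $\psi(u)$ by Raabe's identity. Replacing $u$ by $u_m$ changes a term by at most $\delta/r$, unless its argument meets an integer on the way. That happens for at most $2\delta+1$ terms, and for none under the last hypothesis.
\end{proof}

\begin{definition}\label{def:k}
List the pairs $\pm k$ of primitive vectors in order of nondecreasing length. For $R\ge3$ and a unit vector $\nu$, take the first pair with $|\det(k,\nu)|\le1/R$, and let $k_R(\nu)$ be its member with $k\cdot\nu>0$. Minkowski's theorem, applied to the rectangle $|k\cdot\nu|\le R$, $|\det(k,\nu)|\le1/R$, shows that $k=k_R(\nu)$ exists and satisfies
\begin{equation}\label{eq:k}
k\in\P,\qquad k\cdot\nu>0,\qquad|\det(k,\nu)|\le1/R,\qquad|k|\le2R.
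\end{equation}
The function $k_R$ is odd, and the unit circle splits into $O(R^2)$ arcs on which it is constant. If $\nu=k/|k|$ with $k\in\P$, then $k_R(\nu)=k$ as soon as $R>|k|$. For every other $\nu$ we have $|k_R(\nu)|\to\infty$ as $R\to\infty$.
\end{definition}

Let $\sigma$ denote arc length on $\partial\A$, and let $\nu(y)$ be the outer unit normal, which exists almost everywhere. In integrals over the boundary, $k$ always stands for $k_R(\nu(y))$.

\begin{proposition}\label{prop:g}
Uniformly for $R\ge3$ and $s\ge R^4$,
\begin{equation}\label{eq:g}
g_\A(s)=-\int_{\partial\A}\psi(s\,k\cdot y)\,\frac{d\sigma(y)}{|k|}+O\Big(\frac1R\Big).
\end{equation}
\end{proposition}

\begin{proof}
Both $g_\A(s)$ and the integral respect linear relations that hold almost everywhere among indicator functions. For the integral, this is because $\psi$ and $k_R$ are odd, so that an arc occurring with two opposite normals cancels. We may therefore assume that $\A$ is convex.

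Cut $\partial\A$ at four points that maximize the linear forms $\pm y_1\pm y_2$. Each nondegenerate arc so obtained is a graph over one of the axes, with slope at most $1$ in absolute value. Three axis-parallel segments complete it to a convex body lying on the same side of the arc as $\A$. Subtracting these bodies from $\A$ leaves a signed sum of axis-parallel rectangles. Below we use only \eqref{eq:k} and the constancy of $k_R$ on $O(R^2)$ arcs, and these properties survive the symmetries of the square. So it suffices to treat
\[
\A=\{(y_1,y_2):x_0\le y_1\le x_1,\ y_0\le y_2\le F(y_1)\},
\]
where $F>y_0$ is concave and $|F'|\le1$.

Put $F_s(x)=sF(x/s)$. If its endpoints have weight $\frac12$, the column of $s\A$ above the integer $m$ contains
\[
F_s(m)-sy_0-\psi(F_s(m))+\psi(sy_0)
\]
lattice points. A column lying in a vertical side must be halved. The corners cause a total error $O(1)$, since their exterior angles add up to at most $2\pi$. We apply Euler--Maclaurin summation to $F_s(m)-sy_0$, noting that $\int\psi F_s'\ll1$ because $F_s'$ is monotone and bounded. The result is
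\begin{align*}
sg_\A(s)={}&-s(F(x_1)-y_0)\psi(sx_1)+s(F(x_0)-y_0)\psi(sx_0)+s(x_1-x_0)\psi(sy_0)\\
&-\sum_{sx_0\le m\le sx_1}\psi(F_s(m))+O(1).
\end{align*}
The first three terms correspond exactly to the three straight sides in \eqref{eq:g}.

For the remaining sum, split $[sx_0,sx_1]$ into $O(R^2)$ intervals $I$, on each of which $k=(-a,r)$ is constant almost everywhere. On the graph we have $\nu_2\ge1/\sqrt2$, and \eqref{eq:k} gives $\big|k/|k|-\nu\big|\le\sqrt2/R$. Hence $1\le r\le2R$. The function $u(x)=rF_s(x)-ax$ is concave on $I$, satisfies $|u'|\le2/R$, and equals $s\,k\cdot y$ at the boundary point $y=(x/s,F(x/s))$.

Tile $I$, apart from a remainder of length $O(r)$, by blocks $[m_0,m_0+r]$ with $m_0\in\Z$. Call a block bad if $u$ is nonconstant on it and takes an integer value there. The function $u$ takes $O(1+|I|/R)$ integer values on $I$, and each of its level sets is an interval or has at most two points. So there are $O(1+|I|/R)$ bad blocks. Since $F_s(m)=(am+u(m))/r$, Lemma~\ref{lem:block} with $\delta=2r/R$ shows that
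\[
\sum_{m_0\le m<m_0+r}\psi(F_s(m))-\frac1r\int_{m_0}^{m_0+r}\psi(u(x))\,dx
\]
is $O(1)$ for a bad block and $O(r/R)$ for any other. Consequently
\[
\sum_{m\in I}\psi(F_s(m))=\int_I\psi(u(x))\,\frac{dx}r+O\Big(R+\frac{|I|}R\Big).
\]
Finally, $s\,d\sigma/|k|=dx/(\nu_2|k|)=(1+O(1/R))\,dx/r$. Summing over $I$ gives a total error $O(R^3+s/R)=O(s/R)$, as required.
\end{proof}

The prime number theorem gives $\sum_{d>X}\mu(d)/d\ll(\log X)^{-16}$ for $X\ge2$. By partial summation, for any function $\Phi$ of bounded variation on $[X,\infty)$,
\begin{equation}\label{eq:PNT}
\sum_{d>X}\frac{\mu(d)}d\Phi(d)\ll\frac{\sup|\Phi|+\Var\Phi}{(\log X)^{16}}.
\end{equation}
In particular,
\[
\Theta(x)=-\sum_{d\ge1}\frac{\mu(d)}d\,\psi\Big(\frac xd\Big)
\]
converges to an odd function that is bounded on bounded sets. The next result extends \cite[Theorem 2.5]{BMNR}, where $\A$ is a rational polygon and the integral is a finite sum.

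\begin{theorem}\label{thm:decomposition}
For large $t$, with $R=\log t$,
\[
E_\A(t)=t\int_{\partial\A}\Theta(t\,k\cdot y)\,\frac{d\sigma(y)}{|k|}+O(t).
\]
\end{theorem}

\begin{proof}
Let $X=t/R^4$. Insert \eqref{eq:g} into the terms $d\le X$ of $G_\A(t)$; the errors add up to $O((\log t)/R)=O(1)$. As functions of $d\ge X$, both $g_\A(t/d)$ and $\psi(t\,k\cdot y/d)$ have variation $O(R^5)$, by Lemma~\ref{lem:basic} and the bound $k\cdot y\ll R$. By \eqref{eq:PNT}, the terms $d>X$ therefore contribute $O(1)$ both to $G_\A(t)$ and to $\Theta(t\,k\cdot y)$. Lemma~\ref{lem:basic} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $\A=\Delta$, Theorem~\ref{thm:decomposition} is the familiar formula $E_\Delta(x)=x\Theta(x)+O(x)$. For general $\A$ we have $|t\,k\cdot y|\le t^2$ when $t$ is large, and $\int d\sigma/|k|$ is at most the perimeter. This proves the first bound, and the second follows from \eqref{eq:Liu}.
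\end{proof}

We also need to know that large values of $d$ contribute little on average.

\begin{lemma}\label{lem:mean}
Uniformly for $T>0$ and $X\ge2$,
\begin{equation}\label{eq:mean}
\frac1T\int_T^{2T}\bigg|\sum_{X<d\le2X}\frac{\mu(d)}d\,g_\A\Big(\frac td\Big)\bigg|\,dt\ll\frac1{(\log X)^2}.
\end{equation}
Consequently $\int_T^{2T}|G_\A(t)|\,dt\ll T$.
\end{lemma}

\begin{proof}
We may assume that $X$ is large. Put $U=(\log X)^8$. We first prove \eqref{eq:mean} with $\psi$ in place of $g_\A$. If $T\le2UX$, then $\psi(t/d)$ has variation $O(U)$ in $d$, and \eqref{eq:PNT} applies.

If $T>2UX$, then $t/d$ runs through an interval of length at least $1$. By Parseval's identity, truncating the Fourier series of $\psi$ to $j\le U$ therefore costs $O(U^{-1/2})$. For each $j\ge1$, expanding the square gives
\[
\frac1T\int_T^{2T}\bigg|\sum_{X<d\le2X}\frac{\mu(d)}d\,e\Big(\frac{jt}d\Big)\bigg|^2dt\ll\frac1X+\sum_{d\ne d'}\frac1{T|d-d'|}\ll\frac{\log X}U.
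\]
So the truncated series contributes $O((\log U)(\log X)^{-7/2})$. This proves the estimate for $\psi$. Since $T$ is arbitrary and $\psi$ is odd, it also holds for $\psi(ft/d)$, uniformly in $f\in\R$.

For $g_\A$, use \eqref{eq:PNT} and Lemma~\ref{lem:basic} when $T\le2UX$. Otherwise use \eqref{eq:g} with $R=U^{1/4}$, followed by the estimate just proved. The last assertion follows on summing over $X=2,4,8,\dots$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
(a) Take $R=s^{1/4}$ in \eqref{eq:g} and let $s\to\infty$. On a rational side $S$, the integrand eventually equals $\psi(sh_S)/|k_S|$. Almost every other boundary point has a normal of irrational slope, and there the integrand tends to zero. By bounded convergence,
\[
g(s)=-\sum_fc(f)\psi(fs)+o(1)=o(1).
\]
Thus each term of the series for $G(t)$ tends to zero, and Lemma~\ref{lem:mean} shows that $\int_T^{2T}|G|=o(T)$. By Lemma~\ref{lem:basic}, if $V$ is a large enough constant and $|E(t)|>Vt$, then $|G|>1$ throughout $[t,t+1]$. The integers $t$ with this property therefore have density zero.

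(b) Again take $R=s^{1/4}$. There are now finitely many rational sides, and their contributions cancel exactly when $s$ is large. If $\nu$ is the normal to another side and $2^{i-1}<|k_R(\nu)|\le2^i$, then $\delta_i(\nu)\le1/R$, that is, $s\le\delta_i(\nu)^{-4}$. Hence, for $s\ge1$,
\[
g(s)\ll s^{-1/4}+\sum_\nu\ \sum_{i:\ s\le\delta_i(\nu)^{-4}}2^{-i}.
\]
Using also $g(s)\ll s$ for $s<1$, we obtain from \eqref{eq:Brjuno}
\[
|G(t)|\le\sum_{d\ge1}\frac{|g(t/d)|}d\ll1+\sum_\nu\sum_{i\ge0}2^{-i}\Big(1+\log\frac1{\delta_i(\nu)}\Big)\ll1.\qedhere
\]
\end{proof}

\section{Oscillations of linear combinations}\label{sec:osc}

We find large values by averaging over arithmetic progressions, following Erd\H os and Shapiro \cite{ES} and Montgomery \cite{Montgomery}; see also P\'etermann \cite{Petermann}. Montgomery's common difference $Q$ is a product of primes $p\equiv3\pmod4$. In \cite{BMNR} it is a product of primes with $\chi(p)=-1$, where $\chi$ is an odd quadratic character equal to $1$ at the primes occurring in the dilation factors. The average is then proportional to a linear form in the coefficients, which can vanish when their signs are mixed.

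We make two changes. First, our character \emph{vanishes} at all small primes. The linear form then approximates a single Fourier coefficient of $\sum_fc(f)\Theta(ft)$, and an orthogonality relation lets us choose one that is nonzero. Second, we remove a thin set of primes from $Q$. This prevents interference from irrational parameters that are very close to rational numbers.

\begin{proposition}\label{prop:key}
Suppose that $c$ is not identically zero. There are constants $\kappa,H_0>0$ with the following property. If $H_0\le H\le T$, then at least half of the intervals
\begin{equation}\label{eq:intervals}
[T+iH,\,T+(i+1)H),\qquad0\le i<\lfloor T/H\rfloor,
\end{equation}
contain points $t^+$ and $t^-$ with $\pm E(t^\pm)\ge\kappa t^\pm\sqrt{\log\log H}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:key}]
By Lemma~\ref{lem:basic} we may take $t^\pm$ to be integers, after halving $\kappa$ and increasing $H_0$. Choose $C_1>\kappa^{-2}$ with $\exp\exp C_1\ge H_0$, and put $H=\exp\exp(C_1V^2)$. If $T\ge H$, each of the two inequalities has at least $T/(4H)$ integer solutions in $[T,2T]$. The theorem follows with $C=C_1+2$.
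\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Baire} assuming Theorem~\ref{thm:main}]
Regard the nondegenerate triangles as an open subset of $\R^6$. For $n\ge3$, let $\mathcal U_n^\pm$ be the interior of the set of triangles such that $\pm E_\A(t)>\eta(t)\,t\sqrt{\log\log t}$ for some $t>n$. Moving the vertices by at most $1/t$ changes $E_\A(t)$ by $O(t)$. So Theorem~\ref{thm:polygon} shows that $\mathcal U_n^\pm$ contains every rational triangle, and is therefore dense. The triangles with a rational side form a countable union of nowhere dense sets. By Baire's theorem, some triangle outside that union lies in every $\mathcal U_n^\pm$.
\end{proof}

It remains to prove Proposition~\ref{prop:key}. Triangulating a polygon changes $E(t)$ by $O(t)$ and leaves $c$ unchanged, since the two copies of a diagonal cancel. We therefore assume from now on that every $\A_j$ is convex.

\begin{definition}
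For a prime $p$ and an integer $\alpha$, put
\[
\rho_p(\alpha)=\begin{cases}p^\alpha(1-p^{-2}),&\alpha\le0,\\-1/p,&\alpha=1,\\0,&\alpha\ge2.\end{cases}
\]
For rational $f>0$ put $\rho(f)=\prod_p\rho_p(v_p(f))$, where $v_p$ is the $p$-adic valuation. Put $\rho(f)=0$ for irrational $f>0$, and extend $\rho$ to an odd function on $\R$. Note that $|\rho|\le1$.
\end{definition}

\begin{lemma}\label{lem:orth}
We have
\[
\sum_{\lambda>0}\bigg(\sum_{f>0}c(f)\rho(\lambda f)\bigg)^2=\sum_{f>0}c(f)^2.
\]
\end{lemma}

\begin{proof}
For $|\zeta|=1$, summing a geometric series gives
\[
\sum_{\alpha\in\Z}\rho_p(\alpha)\zeta^\alpha=\frac{1-\zeta/p}{1-\bar\zeta/p},
\]
which has modulus $1$. So $\sum_\alpha\rho_p(\alpha)\rho_p(\alpha+n)$ is $1$ for $n=0$ and is $0$ for all other integers $n$. Let $f>0$ be rational, and let $Y$ exceed every prime occurring in $f$. Summing over the multiplicative group generated by the primes up to $Y$, we find
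\[
\sum_\lambda\rho(\lambda)\rho(\lambda f)=\mathbf 1_{f=1}\prod_{p>Y}(1-p^{-2})^2.
\]
Now let $Y\to\infty$. The case $f=1$ gives $\sum_{\lambda>0}\rho(\lambda)^2=1$, so the sum over all $\lambda>0$ converges absolutely for every $f$, and it equals $\mathbf 1_{f=1}$. For irrational $f$ every term is zero. Thus the functions $\lambda\mapsto\rho(\lambda f)$, for $f>0$, are orthonormal with respect to counting measure, and the lemma follows.
\end{proof}

Replacing every $\A_j$ by $\lambda\A_j$ replaces $E(t)$ by $E(\lambda t)$ and $c(f)$ by $\lambda c(f/\lambda)$. This affects only the constants in Proposition~\ref{prop:key}. We may also replace $E$ by $-E$. By Lemma~\ref{lem:orth} we may therefore assume that
\begin{equation}\label{eq:gamma}
\gamma:=\sum_{f>0}c(f)\rho(f)>0.
\end{equation}

Let $z\ge2$ be an integer, to be fixed later independently of $H$ and $T$. Implied constants may now depend on $z$. Put $q=4\prod_{p\le z}p$. Then $-q$ is a fundamental discriminant, so the Kronecker symbol $\chi(n)=\big(\frac{-q}n\big)$ is an odd primitive quadratic character modulo $q$, vanishing at all primes $p\le z$. Gauss's evaluation reads
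\begin{equation}\label{eq:Gauss}
\sum_{n=1}^q\chi(n)e(jn/q)=i\sqrt q\,\chi(j)\qquad(j\in\Z).
\end{equation}
We write $\beta=L(1,\chi)/(\pi\sqrt q)$, a positive number.

\begin{definition}\label{def:Q}
Let $H$ be large, and put
\[
M=H^{1/20},\qquad D=M^2,\qquad R=M^4.
\]
For each $j\le J$ and $k\in\P$, let $h_j(k)=\max_{y\in\A_j}k\cdot y$. By Dirichlet's theorem we can choose a reduced fraction $a/b$, depending on $j$, $k$ and $H$, with
\begin{equation}\label{eq:Dirichlet}
1\le b\le M^2,\qquad\Big|h_j(k)-\frac ab\Big|\le\frac1{bM^2}.
\end{equation}
If $b$ has a prime factor exceeding $|k|^3$, we \emph{discard} its largest prime factor. Let $Q$ be the product of the primes $p\le(\log M)/\log4$ that satisfy $\chi(p)=-1$ and are not discarded for any $j$ and $k$. Put
\[
\Pi=\prod_{p\mid Q}\Big(1+\frac1p\Big).
\]
\end{definition}

Since $\prod_{p\le x}p\le4^x$, we have $Q\le M$. Moreover,
\begin{equation}\label{eq:C0}
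\prod_{p\text{ discarded}}\Big(1+\frac1p\Big)\le C_0:=\exp\bigg(J\sum_{k\in\P}|k|^{-3}\bigg),
\end{equation}
and $C_0$ is finite and independent of $z$ and $H$. By Mertens's theorem for arithmetic progressions, the sum of $1/p$ over the primes $p\le x$ with $\chi(p)=-1$ is $\frac12\log\log x+O(1)$. Hence
\begin{equation}\label{eq:Pi}
\Pi\asymp\sqrt{\log\log H}.
\end{equation}

\begin{definition}
Let $I$ be one of the intervals \eqref{eq:intervals}. Put $N=\lfloor H/Q\rfloor-1$, so that $N\gg M^{19}$, and choose an integer $n_0$ with $I'=[n_0Q,(n_0+N)Q]\subset I$. For a function $\Phi(t)$, define
\[
\Lambda^\pm[\Phi]=\frac1{qN}\sum_{qn_0\le n<q(n_0+N)}\big(1\pm\mu(Q)\chi(n)\big)\Phi\Big(\frac{nQ}q\Big)-\frac1{QN}\int_{I'}\Phi(t)\,dt.
\]
For real $f$, define
\[
\Psi(f)=\mp\frac1{\beta\Pi}\sum_{d\le D}\frac{\mu(d)}d\,\Lambda^\pm\Big[\psi\Big(\frac{ft}d\Big)\Big].
\]
All estimates and limits below are uniform in $T$, in $I$ and in the choice of sign.
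\end{definition}

The weights $(1\pm\mu(Q)\chi(n))/q$ are nonnegative, and any $q$ consecutive ones add up to $1$. So on each of the $N$ consecutive subintervals of $I'$ of length $Q$, the functional $\Lambda^\pm$ compares two averages of $\Phi$. It follows that
\begin{equation}\label{eq:Lambda}
|\Lambda^\pm[\Phi]|\le2\sup_{I'}|\Phi|\qquad\text{and}\qquad|\Lambda^\pm[\Phi]|\le\frac1N\Var_{I'}\Phi.
\end{equation}

The next lemma is the reason for discarding primes.

\begin{lemma}\label{lem:bound}
Uniformly for $j\le J$, $k\in\P$ and $|f-h_j(k)|\le\diam(\A_j)/R$, we have
\[
\Psi(f)\ll\log(2|k|).
\]
If $j$ and $k$ are fixed and $h_j(k)$ is irrational, then $\Psi(h_j(k))\to0$ as $H\to\infty$.
\end{lemma}

\begin{proof}
Let $a/b$ be the fraction in \eqref{eq:Dirichlet}. Since $R\ge bM^2$, we have $f-a/b\ll1/(bM^2)$. Write $aQ/b=A/B$ in lowest terms, so that $B=b/\gcd(b,Q)$. If $b$ has a prime factor exceeding $|k|^3$, then its largest prime factor was discarded and so divides $B$. In every case, then, all prime factors of $b$ are at most $|k|^3B$. As $Q$ is squarefree, this gives
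\begin{equation}\label{eq:b}
b\le B\cdot4^{|k|^3B}.
\end{equation}
We shall prove that
\begin{equation}\label{eq:Psi}
\Psi(f)\ll\frac{\log(2|k|B)}B+\frac{\log M}M.
\end{equation}
This implies the first assertion. It also implies the second: for fixed irrational $h_j(k)$, \eqref{eq:Dirichlet} forces $b\to\infty$, and then \eqref{eq:b} forces $B\to\infty$.

If $a=0$, then $f\ll M^{-2}$. By \eqref{eq:Lambda} we have $\Lambda^\pm[\psi(ft/d)]\ll1/N+|f|Q\ll1/M$, and \eqref{eq:Psi} follows.

Now let $a\ne0$, so that $|f|\gg M^{-2}$, and let $d\le D$. The integral term in $\Lambda^\pm[\psi(ft/d)]$ is $\ll d/(|f|QN)\ll1/M$. Splitting the sum into residue classes modulo $q$ leaves averages of $\psi(\theta+mfQ/d)$ over $N$ consecutive integers $m$, for various real $\theta$. The fraction $A/(Bd)$ has reduced denominator
\[
r=\frac{Bd}{\gcd(A,d)}\le bd\le M^4,
\]
and it differs from $fQ/d$ by $\varepsilon\ll Q/(bdM^2)$. We apply Lemma~\ref{lem:block}, with $\delta=r^2|\varepsilon|$, to blocks of $r$ consecutive values of $m$. This shows that each average is
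\[
\ll\frac1r+r|\varepsilon|+\frac rN\ll\frac{\gcd(A,d)}{Bd}+\frac1M.
\]
Since $A$ divides $aQ$,
\[
\sum_{d\ge1}\mu(d)^2\frac{\gcd(A,d)}{d^2}\ll\prod_{p\mid aQ}\Big(1+\frac1p\Big)\ll\Pi\log\log(16|a|).
\]
Finally $|a|\ll|k|b$, so \eqref{eq:b} gives $\log\log(16|a|)\ll\log(2|k|B)$. This proves \eqref{eq:Psi}.
\end{proof}

\begin{lemma}\label{lem:rational}
Let $f$ be a fixed nonzero rational number. Then $\limsup_{H\to\infty}|\Psi(f)|\le C_0$. If $v_p(f)=0$ for all $p>z$, then
\[
\limsup_{H\to\infty}|\Psi(f)-\rho(f)|\le\frac1z.
\]
\end{lemma}

\begin{proof}
Both $\Psi$ and $\rho$ are odd, so let $f>0$. For a positive fraction $A/B$ in lowest terms, put $\xi(A/B)=\chi(A)/B$.

Write $fQ/d=A/B$ in lowest terms. The sequence $\psi(nA/(qB))$ is odd and has period $qB$, so its mean is zero. The mean of $\chi(n)e(jnA/(qB))$ vanishes unless $B\mid j$, as one sees by replacing $n$ with $n+q$. When $B\mid j$, it equals $i\chi(Aj/B)/\sqrt q$ by \eqref{eq:Gauss}. The Fourier series of $\psi$, which converges everywhere, now gives
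\[
\frac1{qB}\sum_{n=1}^{qB}\chi(n)\psi\Big(\frac{nA}{qB}\Big)=-\frac1{\pi\sqrt q}\sum_{m\ge1}\frac{\chi(Am)}{Bm}=-\beta\,\xi\Big(\frac AB\Big).
\]
We have $d/Q\ll_fB\ll_fd$. The incomplete period and the integral term in $\Lambda^\pm[\psi(ft/d)]$ each contribute $O_f(d/N)$. Summing over $d\le D$ and then completing the sum, we obtain
\begin{equation}\label{eq:Psirational}
\Psi(f)=\frac{\mu(Q)}\Pi\sum_{d\ge1}\frac{\mu(d)}d\,\xi\Big(\frac{fQ}d\Big)+O_f\Big(\frac DN+\frac QD\Big).
\end{equation}
The error term tends to zero. The series converges absolutely and equals $\prod_p\epsilon_p(v_p(fQ))$, where
\[
\epsilon_p(\alpha)=\xi(p^\alpha)-\frac{\xi(p^{\alpha-1})}p=\begin{cases}p^\alpha(1-p^{-2}),&\alpha\le0,\\\chi(p^{\alpha-1})\big(\chi(p)-1/p\big),&\alpha\ge1.\end{cases}
\]

A factor has modulus at most $1$ unless $\chi(p)=-1$ and $v_p(fQ)\ge1$, in which case its modulus is $1+1/p$. When $H$ is large in terms of $f$, every such prime either divides $Q$ or was discarded. So the first assertion follows from \eqref{eq:C0}.

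For the second, note that $\epsilon_p=\rho_p$ for $p\le z$, that $\epsilon_p(0)=\rho_p(0)$ for all $p$, and that $\prod_{p\mid Q}\epsilon_p(1)=\mu(Q)\Pi$. The main term of \eqref{eq:Psirational} is therefore $\rho(f)\prod_{p\mid Q}(1-p^{-2})^{-1}$. The last product lies between $1$ and $\prod_{n>z}(1-n^{-2})^{-1}=1+1/z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Write $G=G_1+G_2$, where $G_1$ consists of the terms with $d\le D$. For $t\in I$ and $d\le D$ we have $t/d\ge H/D\ge R^4$. Proposition~\ref{prop:g} and \eqref{eq:Lambda} therefore give
\begin{equation}\label{eq:G1}
\Lambda^\pm[G_1]=\pm\beta\Pi\,W+O(1),\qquad\text{where }\ W=\sum_{j=1}^Jw_j\int_{\partial\A_j}\frac{\Psi(k\cdot y)}{|k|}\,d\sigma(y).
\end{equation}

By \eqref{eq:k}, the vector $k=k_R(\nu(y))$ differs from a positive multiple of $\nu(y)$ by a vector of length at most $1/R$. Since $\A_j$ is convex, it follows that
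\[
0\le h_j(k)-k\cdot y\le\diam(\A_j)/R.
\]
So Lemma~\ref{lem:bound} bounds the integrand by $O(\log(2|k|)/|k|)$. In particular the integrand is uniformly bounded, and as $H\to\infty$ it tends to zero almost everywhere off the rational sides.

On a rational side $S$ of $\A_j$, the integrand eventually equals $\Psi(h_S)/|k_S|$, and $h_S=h_j(k_S)$. If $h_S=0$, then $\Psi(h_S)=0=\rho(h_S)$. If $h_S$ is irrational, then $\Psi(h_S)\to0=\rho(h_S)$ by Lemma~\ref{lem:bound}. Otherwise Lemma~\ref{lem:rational} applies. Since $\rho$ is odd, \eqref{eq:gamma} says that $\gamma=\sum_jw_j\sum_S\ell_S\rho(h_S)$, where $S$ runs over the rational sides of $\A_j$. The reverse Fatou lemma, applied along any sequence of intervals and signs with $H\to\infty$, gives
\[
\limsup_{H\to\infty}|W-\gamma|\le\sum_{j=1}^J|w_j|\bigg(\frac1z\sum_S\ell_S+(C_0+1)\sideset{}{'}\sum_S\ell_S\bigg).
\]
Here the dash restricts the sum to sides for which $h_S$ is a nonzero rational number involving a prime greater than $z$. The series $\sum_S\ell_S$ converge and $C_0$ is independent of $z$, so the right side tends to zero as $z\to\infty$. Fix $z$ so that it is less than $\gamma/2$. Then $W\ge\gamma/2$ for all large $H$, and \eqref{eq:G1} and \eqref{eq:Pi} give
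\begin{equation}\label{eq:large}
\pm\Lambda^\pm[G_1]\ge\kappa_1\sqrt{\log\log H}
\end{equation}
for some $\kappa_1>0$ and every interval $I$ in \eqref{eq:intervals}.

It remains to bound
\[
Z(I)=\frac1N\sum_{d>D}\frac1d\Var_{t\in I'}g\Big(\frac td\Big)+\frac1{QN}\int_{I'}|G(t)|\,dt.
\]
By \eqref{eq:Lambda}, the first term is an upper bound for $|\Lambda^\pm[G_2]|$. The intervals are disjoint and lie in $[T,2T]$, so Lemmas~\ref{lem:basic} and~\ref{lem:mean} give
\[
\sum_IZ(I)\ll\frac1N\sum_{d>D}\frac T{d^2}+\frac T{QN}\ll\frac TH\Big(\frac QD+1\Big)\ll\frac TH.
\]
Hence $Z(I)\ll1$ for at least half of the intervals. For each of these, and for both signs, \eqref{eq:large} yields
\[
\pm\frac1{qN}\sum_{qn_0\le n<q(n_0+N)}\big(1\pm\mu(Q)\chi(n)\big)G\Big(\frac{nQ}q\Big)\ge\kappa_1\sqrt{\log\log H}-O(1).
\]
The left side is an average, with nonnegative weights, of values of $\pm G$ on $I$. So one of those values is at least as large as the right side. Since $E(t)=tG(t)+O(t)$, the proposition follows.
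\end{proof}

\begin{remark}
For a rational polygon, the $h_S$ are finitely many rational numbers. No primes need to be discarded in that case, and Lemma~\ref{lem:bound} can be omitted. The two conjectures of \cite{BMNR}, as originally stated, thus rest on Lemmas~\ref{lem:orth} and~\ref{lem:rational} together with the estimates of Section~\ref{sec:boundary}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMNR} I. B\'ar\'any, G. Martin, E. Naslund and S. Robins, \emph{Primitive points in rational polygons}, Canad. Math. Bull. \textbf{63} (2020), 850--870. Statement numbers refer to arXiv:1509.02201.

\bibitem{ES} P. Erd\H os and H. N. Shapiro, \emph{On the changes of sign of a certain error function}, Canad. J. Math. \textbf{3} (1951), 375--385.

\bibitem{Huxley} M. N. Huxley, \emph{Area, Lattice Points, and Exponential Sums}, Oxford University Press, 1996.

\bibitem{KP} E. Kranakis and M. Pocchiola, \emph{Counting problems relating to a theorem of Dirichlet}, Comput. Geom. \textbf{4} (1994), 309--325.

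\bibitem{Liu} H.-Q. Liu, \emph{On Euler's function}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{146} (2016), 769--775.

\bibitem{Montgomery} H. L. Montgomery, \emph{Fluctuations in the mean of Euler's phi function}, Proc. Indian Acad. Sci. Math. Sci. \textbf{97} (1987), 239--245.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I: Classical Theory}, Cambridge University Press, 2007.

\bibitem{Petermann} Y.-F. S. P\'etermann, \emph{About a theorem of Paolo Codec\`a's and omega estimates for arithmetical convolutions. Second part}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{17} (1990), 343--353.

\bibitem{PC} S. S. Pillai and S. D. Chowla, \emph{On the error terms in some asymptotic formulae in the theory of numbers (I)}, J. London Math. Soc. \textbf{5} (1930), 95--101.

\bibitem{Suzuki} Y. Suzuki, \emph{On error term estimates \`a la Walfisz for mean values of arithmetic functions}, arXiv:1811.02556.

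\bibitem{Walfisz} A. Walfisz, \emph{Weylsche Exponentialsummen in der neueren Zahlentheorie}, VEB Deutscher Verlag der Wissenschaften, Berlin, 1963.

\end{thebibliography}

\end{document}
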